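\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathscr M}
\newcommand{\W}{\mathscr W}
\newcommand{\T}{\mathscr T}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\fL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGH}{\mathrm d_{\mathrm{GH}}}
\newcommand{\dH}{\mathrm d_{\mathrm H}}
\newcommand{\seg}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
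\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Exact rates of convergence for the recursive triangulation\\ of the disk and its dual tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recursive lamination of the disk is built by proposing random chords and retaining those which cross no earlier one. Broutin and Sulzbach [\textit{Ann. Probab.} \textbf{43} (2015) 738--781] proved that its rescaled height process and dual tree converge almost surely, together with the lamination. For each of these three convergences we find the limit law of the error and its exact almost sure upper envelope. After $n$ trials, the errors for the height process and the tree are of order $n^{-\beta/4}$, where $\beta=(\sqrt{17}-3)/2$, and they are described by Brownian motion indexed by the limit tree. The Hausdorff error of the lamination is of order $n^{-\rho}$, where $\rho=(7-\sqrt{33})/(8+2\sqrt{17}-2\sqrt{33})$, and its limit law is a mixture of Fr\'echet distributions.
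\end{abstract}

\section{Introduction and main results}

The random recursive triangulation of the disk is due to Curien and Le~Gall \cite{CLG}. At each trial two independent uniform points of the circle are drawn, and the chord between them is inserted unless it crosses a chord already present. Let $\fL_n$ be the union of the chords inserted in the first $n$ trials, and let $\fL_\infty$ be the closure of $\bigcup_n\fL_n$. The faces of $\fL_n$ are called \emph{fragments}. They are the nodes of the dual tree $T_n$, two of them being adjacent when they share a chord.

Broutin and Sulzbach \cite{BS} proved that the rescaled height process, the rescaled tree and the lamination converge together almost surely. For the first two, their Proposition~3.6 bounds the error in $L^p$ by $O(n^{-\delta})$ for every $\delta<\beta-1/2=0.0615\ldots$, where
\[
\beta=\frac{\sqrt{17}-3}2=0.5615\ldots.
\]
We know of no later improvement, and of no rate for the lamination. We show that the true exponent is $\beta/4=0.1403\ldots$ for the height process and the tree, and $0.2639\ldots$ for the lamination. In each case we identify the limit law of the error. The statements require some notation.

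\subsection{Height processes, the limit tree and the Brownian snake}\label{sec:setting}

\paragraph{Setting and notation.}
The circle $\mathscr C$ has length one and is parametrized by $[0,1]$. The height process $C_n(s)$ is the number of chords of $\fL_n$ separating $s$ from $0$, taken right-continuous in $s$. We write $\|f\|$ for the supremum norm of a function and $\|X\|_p$ for the $L^p$ norm of a random variable. A c\`adl\`ag function $f\ge0$ with $f(0)=f(1)=0$ defines a pseudo-metric
\[
d_f(s,s')=f(s)+f(s')-2\inf_{[s,s']}f,\qquad s\le s',
\]
and a quotient metric space $\mathcal T_f$. The space $\mathcal T_{C_n}$ is $T_n$ with its graph distance. We write $\dH$ for the Euclidean Hausdorff distance. The Gromov--Hausdorff distance $\dGH$ between two compact spaces is half the infimum of the distortions of the correspondences between them \cite[Theorem~7.3.25]{BBI}.

\paragraph{The limit tree.}
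We take the following facts from \cite{CLG} and \cite[Theorem~1.1 and Proposition~5.1]{BS}. There is a H\"older continuous process $\M$, positive on $(0,1)$, such that
\begin{equation}\label{eq:BS}
\|n^{-\beta/2}C_n-\M\|\to0\qquad\text{almost surely and in every }L^p .
\end{equation}
The real tree $\T=\mathcal T_\M$ is almost surely compact and binary, and the class $[s]\in\T$ of Lebesgue almost every $s$ is a leaf.

We root $\T$ at $o=[0]$. We write $\seg xy$ for the segment between $x$ and $y$, and $x\wedge y$ for their last common ancestor. Let $\lambda$ be the length measure of $\T$, and let $a(x)$ be the Lebesgue measure of $\{s:x\in\seg o{[s]}\}$. Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_\T a\,d\lambda=\int_0^1\M(s)\,ds<\infty .
\end{equation}

\paragraph{Functions on the tree.}
A function $g$ on $\T$ is also viewed as a function on $[0,1]$. We put
\[
\nabla g(x,y)=g(x)+g(y)-2g(x\wedge y),\qquad \dis(g)=\sup_{x,y}|\nabla g(x,y)| .
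\]
Let $\W$ be Brownian motion indexed by $\T$, that is, the head of the Brownian snake with lifetime $\M$ \cite{LG}. Given $\M$, it is the continuous centered Gaussian process on $\T$ with covariance $\M(x\wedge y)$. The unit ball of its Cameron--Martin space is
\[
\mathcal K=\Big\{x\mapsto\int_{\seg ox}h\,d\lambda\ :\ \int_\T h^2\,d\lambda\le1\Big\}.
\]
This set is equicontinuous by the Cauchy--Schwarz inequality and closed by weak compactness. Hence it is compact for the uniform norm.

\subsection{Main results and general approach}

Our first result describes the error in \eqref{eq:BS}. Convergence in distribution of processes refers to the Skorokhod topology; all the limits are continuous.

\begin{theorem}\label{thm:height}
There is a constant $\sigma\in(0,\infty)$ such that $F_n=C_n-n^{\beta/2}\M$ has the following properties.

\textup{(i)} We have $(\M,n^{-\beta/4}F_n)\to(\M,\sigma\W)$ in distribution, and $n^{-\beta/4}\|F_n\|$ is bounded in every $L^p$.

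\textup{(ii)} Almost surely, the sequence $F_n/\sqrt{2n^{\beta/2}\log\log n}$ is relatively compact for the uniform norm, and its set of limit points is $\sigma\mathcal K$.
\end{theorem}

In general, encoding functions only bound the Gromov--Hausdorff distance from above. Here the correspondence that they induce turns out to be asymptotically optimal.

\begin{theorem}\label{thm:tree}
In distribution, and with convergence of all moments,
\[
n^{\beta/4}\,\dGH\big(n^{-\beta/2}T_n,\T\big)\to\frac\sigma2\dis(\W).
\]
Moreover, almost surely,
\[
\limsup_{n\to\infty}\frac{n^{\beta/4}}{\sqrt{\log\log n}}\,\dGH\big(n^{-\beta/2}T_n,\T\big)=\sigma\sqrt{\diam(\T)/2}.
\]
\end{theorem}

The lamination behaves differently. Set
\[
\gamma=\frac{7-\sqrt{33}}2=0.6277\ldots,\qquad \nu=\beta+\gamma=1.1892\ldots,\qquad \rho=\frac\gamma{2\nu}=0.2639\ldots,
\]
and let
\[
\Xi=\int_\T\sin(\pi a(x))^{\nu}\,\lambda(dx).
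\]
This variable is positive, and it is finite by \eqref{eq:fubini}.

\begin{theorem}\label{thm:lam}
\textup{(i)} There is a constant $K\in(0,\infty)$ such that
\[
n^{\rho}\,\dH(\fL_n,\fL_\infty)\to(K\Xi/\mathcal E)^{1/\nu}
\]
in distribution, where $\mathcal E$ is a standard exponential variable independent of $(\M,\W)$. This holds jointly with the convergences in distribution of Theorems~\ref{thm:height} and~\ref{thm:tree}. The moments of every order in $(0,\nu)$ converge.

\textup{(ii)} Let $y:[1,\infty)\to[1,\infty)$ be nondecreasing. Almost surely,
\[
\limsup_{n\to\infty}\frac{n^\rho\,\dH(\fL_n,\fL_\infty)}{y(n)}=
\begin{cases}0&\text{if }\sum_n n^{-1}y(n)^{-\nu}<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{rem}
The constants $\sigma$ and $K$ are obtained as limits (Lemma~\ref{lem:moments} and Proposition~\ref{prop:tail}); we have no closed form for them. We do not treat the homogeneous variant of the model, which is also studied in \cite{BS}.
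\end{rem}

\paragraph{About the main ideas.}
We first estimate the error at a uniform point by a renewal argument. From \cite{BS} we borrow the idea that this controls the supremum, because the first chord sits at a uniform position in the fragment containing the origin. We then stop the process at an intermediate time and reveal the masses of the fragments but not their shapes. The error becomes a sum of small independent terms, to which the Berry--Esseen theorem applies. Theorem~\ref{thm:tree} requires in addition that $\T$ have no nontrivial isometry.

The Hausdorff error is caused by long thin fragments that are essentially quadrilaterals, whose diagonal is still missing. Heuristically, there are about $z^{-\beta}$ candidates of width $z$, and each of them survives until time $n$ with probability about $(z^2n)^{-\gamma/2}$. The product is of order one when $z=n^{-\rho}$. The proof uses the inequality $\nu>1$ several times.

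\subsection{Related work}

Bertoin and Gnedin \cite{BG} give the first-order theory of nonconservative self-similar fragmentations. David, Hagendorf and Wiese \cite{DHW} compute corrections to the mean height in a discrete relative of the model, and the fractal geometry of $\T$ is studied further in \cite{BS2}. Fragments with at least four ends appear in the proof that $\fL_\infty$ is a triangulation \cite[Section~5]{CLG}, and Curien and Peres \cite{CP} study their genealogy generation by generation. We need instead their survival in real time.

Gaussian fluctuations of a branching process around its random limit, and their proof by conditioning on an intermediate time, go back to Heyde \cite{He}. Later results of this kind concern Quicksort \cite{Ne} and Crump--Mode--Jagers processes \cite{IKM1,IKM2}, including a law of the iterated logarithm in \cite{IKM1}. See also \cite{JN} for conservative fragmentations. These works deal with real-valued functionals rather than with the whole height process or the metric space.

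\paragraph{Plan of the paper.}
Section~\ref{sec:frag} describes the fragmentation structure. Theorems~\ref{thm:height}, \ref{thm:tree} and~\ref{thm:lam} are proved in Sections~\ref{sec:height}, \ref{sec:tree} and~\ref{sec:lam}, respectively. The letter $C$ without an index denotes a constant which may change from line to line.

\section{Fragments and marks}\label{sec:frag}

\subsection{The process in continuous time}

Let $N(t)$ be an independent Poisson process of rate one, and put
\[
\theta=\beta/2,\qquad \sL_t=\fL_{N(t)},\qquad \sC_t=C_{N(t)},\qquad D_t=\sC_t-t^\theta\M .
\]
Let $\xi_0=0$, and let $\xi=\xi_1,\xi_2,\dots$ be independent uniform points, independent of everything else. Set $Z=\M(\xi)$ and $c=\E Z$. The law of the lamination process is invariant under rotations. So the $\xi_i$, $i\ge0$, are exchangeable in any statement that is itself invariant under rotations. In particular $d_\M(\xi_i,\xi_j)$ has the law of $Z$ for $i\ne j$. The $[\xi_i]$ are therefore distinct leaves, and they are dense in $\T$.

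The fragments that ever appear form a binary genealogy. A fragment $v$ has a birth time $b_v$ and a mass $\ell_v$, the length of $v\cap\mathscr C$. It is split at rate $\ell_v^2$, in uniform proportions. Let $\V_t$ be the set of fragments present at time $t$, and let $\ell_t^*$ be their largest mass.

The fragment containing $0$ has size-biased mass. When this mass is $y>x$, it jumps below $x$ at rate $y^2(x/y)^2=x^2$. So $\E\sum_{v\in\V_t}\ell_v\one_{\{\ell_v>x\}}=e^{-tx^2}$ for $x<1$, and hence
\begin{equation}\label{eq:max}
\PP(\ell^*_t>x)\le x^{-1}e^{-tx^2},\qquad \E\sum_{v\in\V_t}\ell_v^{p}=O(t^{-(p-1)/2})\quad(p>1).
\end{equation}
In particular $\ell_t^*=O(t^{-1/3})$ almost surely.

Collapse each chord bounding $v$ to a point and divide lengths by $\ell_v$. This gives a circle of length one, on which every $s\in\mathscr C$ has a projection $\pr_v(s)$: the points behind a bounding chord are sent to that collapsed chord. We take $\pr_v(0)$ as the origin. Given the past at time $r$, the evolutions inside the fragments $v\in\V_r$, read on their circles and with time multiplied by $\ell_v^2$, are independent copies of the whole process \cite[Section~2.4]{CLG}. Objects attached to these copies carry a superscript $v$; we use the same notation for copies started at birth times. Counting chords and using \eqref{eq:BS}, we get $\M=\sum_{v\in\V_r}\ell_v^\beta\M^v\circ\pr_v$ and, for $t\ge r$,
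\begin{equation}\label{eq:dec}
D_t=\sum_{v\in\V_r}D^v_{\ell_v^2(t-r)}\circ\pr_v+\sC_r-\big(t^\theta-(t-r)^\theta\big)\M .
\end{equation}
Note that $0\le t^\theta-(t-r)^\theta\le r^\theta$.

\subsection{Marks and central fragments}

Fix $k\ge1$. The \emph{marks} of a fragment are its collapsed bounding chords and those of $\xi_0,\dots,\xi_k$ that it contains. To \emph{reveal} a split is to disclose its time, the masses of the two children, and which marks go to which child. Let $\G_r=\G_r^k$ be the $\sigma$-field obtained by revealing all the splits up to time $r$. The next lemma is a form of the uniformity property that underlies \cite{CLG}.

\begin{lem}\label{lem:marks}
Given $\G_r$, the marks of the fragments in $\V_r$, origins excepted, are independent uniform points of the respective circles, and they are independent of the copies. The same holds for the unsplit fragments after any finite sequence of revealed splits, if the choice of the next split and the decision to stop depend only on what has been revealed.
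\end{lem}

\begin{proof}
We use induction on the number of splits. Splitting rates do not depend on the marks. After an independent uniform rotation, all the marks of the fragment being split are independent, uniform, and independent of the new chord. Given this chord and the side of each mark, the marks are independent and uniform in the two children, the new chord serving as origin. Moving the origin to another mark preserves this property.
\end{proof}

The \emph{degree} of $v$ is the number of distinct points among $\pr_v(\xi_0),\dots,\pr_v(\xi_k)$. At any time, at most $k$ fragments have degree three or more, since they are branch points of a tree with $k+1$ leaves.

Let $\HH_r=\HH_r^k$ be generated by $\G_r$ and the cyclic order of $\xi_0,\dots,\xi_k$. Given $\G_r$, to prescribe this order is to prescribe the cyclic order of the projections in each fragment of degree at least three. So the fragments remain independent given $\HH_r$, and the conditional law of those of degree two is unchanged. Ranks determine the $\xi_i$ in the limit $k\to\infty$, and $\sC_r(\xi_i)$ is $\G^k_r$-measurable for $i\le k$. Therefore
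\begin{equation}\label{eq:generate}
\M\text{ and }(\xi_i)_{i\ge1}\text{ are measurable with respect to }\textstyle\bigvee_{k,r}\HH^k_r .
\end{equation}

A fragment is \emph{central} for a set of points if these have distinct projections on it. The parent of a central fragment is central. For three points or more, at most one fragment is central at any time. The fragments that are central for $\xi_0,\xi_1$ are called \emph{path fragments}; there are $1+\sC_t(\xi)$ of them at time $t$.

A child of the disk is central for $j\ge2$ points when at most one of them lies on the other side of the first chord. For $j$ uniform points, the masses of the central children thus have intensity $2(x^j+jx^{j-1}(1-x))\,dx$ on $(0,1)$. Its moment of order $p>-j$ is
\begin{equation}\label{eq:phi}
\varphi_j(p)=\frac{2(p+2j)}{(p+j)(p+j+1)}.\qquad\text{In particular}\quad \varphi_2(\beta)=\varphi_4(-\gamma)=1,\quad \varphi_5(-1)=\frac9{10}.
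\end{equation}
For $p>\beta$ we have
\[
\sum_{n\ge0}\varphi_2(p)^n=1+\frac{\alpha_1}{p-\beta}-\frac{\alpha_2}{p+\beta+3},\qquad \alpha_1=\frac{8+2\beta}{\sqrt{17}},\quad\alpha_2=\frac{2-2\beta}{\sqrt{17}}.
\]
Summing over the path fragments of all generations, we therefore obtain
\begin{equation}\label{eq:potential}
\E\sum_{v\text{ path}}f(\ell_v)=f(1)+\int_0^1f(x)\big(\alpha_1x^{-\beta-1}-\alpha_2x^{\beta+2}\big)\,dx .
\end{equation}

The \emph{type} of a chord is the set of $i\le k$ such that it separates $\xi_i$ from $\xi_0$. For nonempty $A\subseteq\{1,\dots,k\}$, let $\V_r(A)$ be the set of $v\in\V_r$ of degree two with $\{i:\pr_v(\xi_i)\ne0\}=A$. Let $\lambda_A$ be the length of the set of points of $\T$ that are ancestors of $[\xi_i]$ exactly for $i\in A$. The nonzero $\lambda_A$ are the edge lengths of the tree spanned by $[\xi_0],\dots,[\xi_k]$.

\begin{lem}\label{lem:edges}
Almost surely, $c\sum_{v\in\V_r(A)}\ell_v^\beta\to\lambda_A$ as $r\to\infty$, and the nonzero $\lambda_A$ are linearly independent over $\mathbb Q$.
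\end{lem}

\begin{proof}
Let $m_{ij}$ be the minimum of $\M$ between $\xi_i$ and $\xi_j$, for $0\le i,j\le k$. Then
\[
\lambda_A=\Big(\min_{i,j\in A}m_{ij}-\max_{i\in A,\,j\notin A}m_{ij}\Big)_+ .
\]
The same formula applied to $\sC_t$ counts the chords of type $A$ in $\sL_t$. By \eqref{eq:BS}, $\lambda_A$ is $\G_\infty$-measurable and $\lambda_A=\sum_{v\in\V_r}\ell_v^\beta\lambda^v_A$. Here $\lambda^v_A$ is a copy of $Z$ if $v\in\V_r(A)$, it vanishes for the other fragments of degree at most two, and it is always at most $\|\M^v\|$. Thus
\[
\E[\lambda_A\mid\G_r]=c\sum_{v\in\V_r(A)}\ell_v^\beta+O\big((\ell^*_r)^\beta\big),
\]
and martingale convergence gives the first claim.

The law of $Z$ has no atom. Indeed, the first split gives $Z=X^\beta Z'+\chi(1-X)^\beta Z''$, where $\chi\in\{0,1\}$, $Z',Z''>0$, and $X$ has a density given $(\chi,Z',Z'')$. This expression is strictly concave in $X$, so it takes each value at most twice.

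Now fix integers $n_A$. Consider the event that $\V_r(A)\neq\emptyset$ for some $A$ with $n_A\ne0$. On this event, given $\G_r$, the variable $\sum_An_A\lambda_A$ is a sum of independent terms, one of which has no atom. It is then almost surely nonzero. If some $n_A\lambda_A$ is nonzero, the event occurs for all large integers $r$, by the first claim.
\end{proof}

\section{Fluctuations of the height process}\label{sec:height}

\subsection{Estimates at a uniform location}

In this subsection $k=1$. Let $E$ be the time of the first split, and let $0,1$ be the children of the disk, $0$ being the one that contains the origin. Put $u_i=\ell_i^2(t-E)_+$. Write $\sum'$ for a sum over those children that are path fragments, and set $\mathsf Pf(t)=\E\sum' f(u_i)$.

\begin{lem}\label{lem:renewal}
Let $f$ be measurable and locally bounded on $[0,\infty)$.

\textup{(a)} Let $b,q>0$ satisfy $q\varphi_2(2b)<1$. If $|f|\le q\mathsf P|f|+O(1+t^b)$, then $f=O(1+t^b)$. The same holds when $\mathsf P$ sums over both children and $\varphi_2(2b)$ is replaced by $2/(2b+1)$.

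\textup{(b)} If $f=\mathsf Pf+O(1+t^b)$ with $0\le b<\theta$, then $f=\kappa t^\theta+O(1+t^b)$ for some constant $\kappa$.
\end{lem}

\begin{proof}
(a) Let $S=\sup_{1\le t\le T}|f(t)|t^{-b}$. Inserting $|f(u)|\le C+Su^b$, $u\le T$, in the hypothesis gives $S\le q\varphi_2(2b)S+C$, with $C$ independent of $T$. The second case is identical.

(b) We may suppose that $f$ vanishes on $[0,1)$. Then $f=O(t)$ by (a). It follows by differentiation that
\[
\mathsf Qf(u):=\int_0^1f(x^2u)(4x-2x^2)\,dx=\frac1u\int_0^uf(y)\big(2-\sqrt{y/u}\big)\,dy
\]
is Lipschitz. Hence $\mathsf Pf(t)=\E\,\mathsf Qf((t-E)_+)=\mathsf Qf(t)+O(1)$. So $g=f-\mathsf Qf$ vanishes on $[0,1)$ and is $O(t^b)$. Since $|\mathsf Q^nf(t)|\le Ct\varphi_2(2)^n\to0$, we have $f=\sum_n\mathsf Q^ng$. By \eqref{eq:potential}, for $t\ge1$,
\[
f(t)=\frac{\alpha_1}2\,t^\theta\int_1^tg(y)y^{-\theta-1}\,dy+O(t^b).
\]
The integral converges, with remainder $O(t^{b-\theta})$.
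\end{proof}

A uniform chord separates two uniform marks with probability $1/3$. So, in the filtration $(\G_t)$, the counting process $\sC_t(\xi)$ has intensity $I_t=\frac13\sum\ell_v^2\le1$, the sum being over the path fragments of $\V_t$. Put $\widetilde D_t=tI_t-\theta t^\theta Z$. Then
\begin{equation}\label{eq:semi}
D_u(\xi)-D_t(\xi)=\Big(\sC_u(\xi)-\sC_t(\xi)-\int_t^uI_s\,ds\Big)+\int_t^u\widetilde D_s\,\frac{ds}s ,
\end{equation}
and the term in parentheses is a martingale in $u\ge t$.

\begin{lem}\label{lem:moments}
For every $p$, $\|D_t(\xi)\|_p+\|\widetilde D_t\|_p=O(1+t^{\theta/2})$. Moreover $\E D_t(\xi)=O(1)$, and there is $\sigma\in(0,\infty)$ such that $\Var D_t(\xi)\sim\sigma^2c\,t^\theta$.
\end{lem}

\begin{proof}
Let $X_t$ be either $D_t(\xi)$ or $\widetilde D_t$. The first split gives
\[
X_t=S_t+J_t,\qquad S_t={\sum}'X^i_{u_i},\qquad |J_t|\le1+E+E^\theta Z .
\]
Once this split is revealed, the $X^i$ are independent copies of $X$ by Lemma~\ref{lem:marks}. Lemma~\ref{lem:renewal}(b) gives $\E X_t=\kappa t^\theta+O(1)$. For $D_t(\xi)$ we have $\kappa=0$ by \eqref{eq:BS}. Taking expectations in \eqref{eq:semi} then shows that $\kappa=0$ for $\widetilde D_t$ as well.

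Let $m_p(t)=\E|X_t|^p$. As the means are bounded, $\E S_t^2=\mathsf Pm_2(t)+O(1)$. For every $q>1$ we have $|X_t|^p\le q|S_t|^p+C|J_t|^p$, so Lemma~\ref{lem:renewal}(a) gives $m_2=O(1+t^{3\theta/2})$. By the Cauchy--Schwarz inequality, $m_2=\mathsf Pm_2+O(1+t^{3\theta/4})$. Part (b) now shows that $t^{-\theta}m_2(t)$ has a finite limit.

For integers $p\ge3$ we use induction. Expanding $|S_t|^p$ gives $m_p\le q\mathsf Pm_p+O(1+t^{p\theta/2})$ for every $q>1$. Part (a) applies because $\varphi_2(p\theta)<1$.

It remains to see that $\sigma>0$. Given $\G_t$, the variable $\sC_t(\xi)$ is known and $Z=\sum\ell_v^\beta Z^v$, with independent copies $Z^v$ indexed by the path fragments of $\V_t$. In particular $\E\sum\ell_v^\beta=1$. By the Cauchy--Schwarz inequality,
\[
\Var D_t(\xi)\ge t^{2\theta}\Var(Z)\,\E\sum\ell_v^{2\beta}\ge\frac{t^{2\theta}\Var(Z)}{1+\E\sC_t(\xi)}\sim\frac{\Var Z}c\,t^\theta .\qedhere
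\]
\end{proof}

Set $\phi(t)=\sqrt{2t^\theta\log\log(t+e^e)}$. Note that $\phi(u)\le\ell^\theta\phi(t)$ whenever $u\le\ell^2t$ and $\ell\le1$.

\begin{lem}\label{lem:time}
\textup{(a)} If $t_j=\exp(j^\eta)$ with $0<\eta<1$, then for all large $p$,
\[
\sum_{j\ge0}t_j^{-p\theta/2}\,\E\sup_{t_j\le u\le t_{j+1}}|D_u(\xi)-D_{t_j}(\xi)|^p<\infty .
\]
\textup{(b)} The variable $\sup_{t\ge1}|D_t(\xi)|/\phi(t)$ belongs to every $L^p$.
\end{lem}

\begin{proof}
(a) Consider \eqref{eq:semi} for $t\le u\le t+ht$, where $t\ge1$ and $h\le2$. By Lemma~\ref{lem:moments}, the supremum of the last integral is $O(ht^{\theta/2})$ in $L^p$. For a martingale $M$ started at zero with jumps at most one, the Burkholder--Rosenthal inequality reads $\|\sup|M|\|_p\le C(1+\|\langle M\rangle^{1/2}\|_p)$. Here $\langle M\rangle=\int_t^{t+ht}I_s\,ds$ is $O(ht^\theta)$ in every $L^p$. So the supremum of $|D_u(\xi)-D_t(\xi)|$ is $O(1+h^{1/2}t^{\theta/2})$ in $L^p$. The claim follows since $t_{j+1}/t_j-1=O(j^{\eta-1})$.

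(b) By (a) it suffices to consider $t=t_j=\exp\sqrt j$. Apply \eqref{eq:dec} at $\xi$ with $r=t^{1/4}$, and center the terms of the sum given $\G_r$. Call the centered sum $S_j$. Then $D_t(\xi)-S_j$ is $O(t^{\theta/4})$ in every $L^p$, which is summable after division by $\phi(t_j)$. The conditional variance of $S_j$ is at most $Ct^\theta W_j$, where
\[
W_j=1+t^{-\theta}\sC_r(\xi)+\E[Z\mid\G_r].
\]
By \eqref{eq:BS} and Doob's inequality, $\sup_jW_j$ is in every $L^p$.

The Fuk--Nagaev inequality \cite[Corollary~1.8]{Na} states that, for independent centered variables $Y_i$ and $p\ge2$,
\[
\PP\Big(\Big|\sum Y_i\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{C\sum\E Y_i^2}\Big)+Cx^{-p}\sum\E|Y_i|^p ,
\]
with $C$ depending only on $p$. Applied given $\G_r$, it yields
\[
\PP\big(|S_j|>y\sqrt{W_j}\,\phi(t)\big)\le2(j+2)^{-y^2/C}+Cy^{-p}\,\E\Big[t^{-p\theta/2}(1+\sC_r(\xi))+\sum_{v\in\V_r}\ell_v^{p\theta}\Big].
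\]
For $p\theta>1$, the expectation decays like a power of $t_j$, by \eqref{eq:max}. The sum over $j$ is therefore $O(y^{-p})$ as $y\to\infty$, and $p$ is arbitrarily large.
\end{proof}

\subsection{Uniform estimates}

Let $\osc(f,\delta)=\sup_{|s-s'|\le\delta}|f(s)-f(s')|$.

\begin{prop}\label{prop:uniform}
For every $p$, $\E\|D_t\|^p=O(1+t^{p\theta/2})$. As $t\to\infty$, the processes $t^{-\theta/2}D_t$ are tight, with continuous limit points. Almost surely, $\sup_{t\ge1}\|D_t\|/\phi(t)<\infty$ and
\[
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\osc(D_t,\delta)/\phi(t)=0 .
\]
\end{prop}

\begin{proof}
Let $\Psi$ be the position of the first chord on the circle of child $0$. It is uniform, and independent of $E$, $\ell_0$ and $D^0$. For each $s$, either $\pr_1(s)=0$ or $\pr_0(s)=\Psi$. Hence
\begin{equation}\label{eq:sup}
\|D_t\|\le\max_{i=0,1}\|D^i_{u_i}\|+|D^0_{u_0}(\Psi)|+1+E^\theta\|\M\| .
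\end{equation}
Take $p$ with $p\theta>1$, and bound the $p$th power of the maximum by the sum of the $p$th powers. The first claim follows from Lemmas~\ref{lem:moments} and~\ref{lem:renewal}(a).

Let $\Lambda_T=\sup_{1\le t\le T}\|D_t\|/\phi(t)$. By \eqref{eq:sup} and Lemma~\ref{lem:time}(b), $\Lambda_T\le\max_i\ell_i^\theta\Lambda^i_T+J$, where $J\in L^p$ does not depend on $T$. Thus
\[
\|\Lambda_T\|_p\le\Big(\frac2{p\theta+1}\Big)^{1/p}\|\Lambda_T\|_p+\|J\|_p,
\]
and $\Lambda_\infty\in L^p$.

Now fix $r$, and let $\delta$ be smaller than all the gaps between endpoints of chords of $\sL_r$. On an interval of length $\delta$, all but at most two of the maps $\pr_v$, $v\in\V_r$, are constant. By \eqref{eq:dec},
\[
\osc(D_t,\delta)\le4\max_{v\in\V_r}\|D^v_{\ell_v^2(t-r)}\|+1+r^\theta\|\M\| .
\]
Divided by $t^{\theta/2}$, the right-hand side has $p$th moment at most $C\E\sum_{\V_r}\ell_v^{p\theta}+o(1)$. Divided by $\phi(t)$, it has upper limit at most $4\max_v\ell_v^\theta\Lambda^v_\infty$, whose $p$th moment is at most $C\E\sum_{\V_r}\ell_v^{p\theta}$. Letting $r\to\infty$ and using \eqref{eq:max} proves the remaining claims.
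\end{proof}

\subsection{Normal approximation and the iterated logarithm}

Fix $k$ and a nonzero $x\in\mathbb R^k$. With $x_A=\sum_{i\in A}x_i$, set
\[
L_t=\sum_{i=1}^kx_iD_t(\xi_i),\qquad Q=Q(x)=\sum_Ax_A^2\lambda_A=\sum_{i,j}x_ix_j\,\M([\xi_i]\wedge[\xi_j]).
\]
We have $Q>0$, because every $\lambda_{\{i\}}$ is positive. For $r\le t$ let
\[
L_{r,t}=\sum_{v\in\V_r}Y_v,\qquad Y_v=\sum_{i=1}^kx_iD^v_{\ell_v^2(t-r)}(\pr_v(\xi_i)).
\]
By \eqref{eq:dec}, almost surely $L_t-L_{r,t}=O(r^\theta)$ as $r\to\infty$, uniformly in $t$. Let $\mu_{r,t}$ and $V_{r,t}$ be the mean and the variance of $L_{r,t}$ given $\HH_r$.

\begin{lem}\label{lem:BE}
Almost surely, as $r\to\infty$ and $t/r\to\infty$, we have $V_{r,t}\sim\sigma^2Qt^\theta$ and $\mu_{r,t}=O(r^\theta)+o(t^{\theta/2})$. Moreover, the law of $(L_{r,t}-\mu_{r,t})/\sqrt{V_{r,t}}$ given $\HH_r$ is within Kolmogorov distance $O(r^{-\theta/3})$ of the standard normal law.
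\end{lem}

\begin{proof}
Given $\HH_r$, the $Y_v$ are independent. They vanish for fragments of degree one, and there are at most $1+k\|\sC_r\|=O(r^\theta)$ other fragments. For $v\in\V_r(A)$, $Y_v$ has the law of $x_AD_{\ell_v^2(t-r)}(\xi)$. By Lemma~\ref{lem:moments}, its mean is bounded. For each $\eps>0$, its variance differs from $x_A^2\sigma^2c\,\ell_v^\beta(t-r)^\theta$ by at most $\eps\ell_v^\beta t^\theta+C(\eps)$.

For every $v$, Proposition~\ref{prop:uniform} gives
\begin{equation}\label{eq:Yv}
\E[|Y_v|^p\mid\HH_r]\le C(1+\ell_v^{p\theta}t^{p\theta/2}).
\end{equation}
So the at most $k$ fragments of higher degree contribute $o(t^{\theta/2})$ to the mean and $o(t^\theta)$ to the variance. The first two claims follow from Lemma~\ref{lem:edges}. By \eqref{eq:Yv} and the same lemma, the third absolute moments sum to $O(r^\theta+(\ell_r^*)^\theta t^{3\theta/2})$. The Berry--Esseen theorem gives the last claim.
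\end{proof}

In particular, almost surely,
\begin{equation}\label{eq:cf}
\E\big[\exp(\mathrm i\,t^{-\theta/2}L_{r,t})\,\big|\,\HH_r\big]\to e^{-\sigma^2Q/2}\qquad\text{as }r\to\infty,\ t\ge r^4 .
\end{equation}

We shall use the conditional Borel--Cantelli lemma in the following form. Let $(\mathcal F_j)$ be a filtration and let $B_j$ be events. Where $\sum_j\PP(B_j\mid\mathcal F_j)$ converges, almost surely only finitely many $B_j$ occur. If $B_j\in\mathcal F_{j+1}$ for all $j$, then infinitely many occur where the series diverges.

\begin{lem}\label{lem:LIL}
Almost surely, $\limsup_{t\to\infty}L_t/\phi(t)=\sigma\sqrt Q$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. We take $t_j=\exp(j^\eta)$ and $r_j<t_j$ as specified below, and write
\[
U_j=L_{r_j,t_j}-\mu_{r_j,t_j},\qquad h_j=\sqrt{2V_{r_j,t_j}\log\log t_j}\sim\sigma\sqrt Q\,\phi(t_j).
\]

For the upper bound, choose $\eta<1$ with $\eta(1+\eps)^2>1$, and $r_j=t_j^{1/4}$. By Lemma~\ref{lem:BE}, the series $\sum_j\PP(|U_j|>(1+\eps)h_j\mid\HH_{r_j})$ converges, and $L_{t_j}-U_j=o(h_j)$. Lemma~\ref{lem:time}(a) controls the times between the $t_j$. As $\eps$ is arbitrary,
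\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}|L_t|/\phi(t)\le\sigma\sqrt Q .
\end{equation}

For the lower bound, choose $\eta>1$ with $\eta(1-\eps)^2<1$, and $r_j=\sqrt{t_{j-1}t_j}$. Replacing $\M$ by $r^{-\theta}\sC_r$ in the last term of \eqref{eq:dec} costs at most $\|D_r\|=O(\phi(r))$. Hence
\[
L_{t_j}=U_j+m_j+o(h_j),
\]
where $m_j$ is $\HH_{r_j}$-measurable.

Next, $L_{r,t}=\sum_ix_i(\sC_t-\sC_r-(t-r)^\theta\M)(\xi_i)$. Replacing $\M$ here by $r_{j+1}^{-\theta}\sC_{r_{j+1}}$ turns $U_j$ into an $\HH_{r_{j+1}}$-measurable variable $\widehat U_j$. By Proposition~\ref{prop:uniform},
\[
\sum_jt_j^{-\theta/2}\,\E|\widehat U_j-U_j|\le C\sum_j(t_j/r_{j+1})^{\theta/2}<\infty .
\]
Let $\varsigma_j=-1$ if $m_j<-2\eps h_j$, and $\varsigma_j=1$ otherwise. Put
\[
B_j=\{\varsigma_j\widehat U_j>(1-\eps)h_j-t_j^{\theta/2}\}.
\]
By Lemma~\ref{lem:BE} and the previous display, $\sum_j\PP(B_j\mid\HH_{r_j})=\infty$. So infinitely many $B_j$ occur. If $B_j$ occurs with $\varsigma_j=-1$, then $L_{t_j}\le-(1+\eps+o(1))h_j$, which by \eqref{eq:upper} happens only finitely often. Therefore $L_{t_j}\ge(1-3\eps+o(1))h_j$ infinitely often.
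\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
(i) Apply \eqref{eq:cf} with $r=t^{1/4}$, after completing $x$ with any number of zeros. We get
\[
\E\big[\Upsilon\exp(\mathrm i\,t^{-\theta/2}L_t)\big]\to\E\big[\Upsilon e^{-\sigma^2Q/2}\big]
\]
for every bounded $\Upsilon$ that is measurable for some $\HH^{k'}_{r'}$. By \eqref{eq:generate}, this extends to bounded functions of $\M$ and the $\xi_i$. So any limit point of $(\M,t^{-\theta/2}D_t)$, sampled at finitely many independent uniform points, has the same law as $(\M,\sigma\W)$ sampled at these points, jointly with $\M$ and the points. By the tightness and continuity in Proposition~\ref{prop:uniform}, $(\M,t^{-\theta/2}D_t)\to(\M,\sigma\W)$.

With probability tending to one, $\|F_n-D_n\|=\|C_n-C_{N(n)}\|$ is at most the number of chords inserted between times $n-n^{0.6}$ and $n+n^{0.6}$. By \eqref{eq:max} with $p=2$, this number has mean $O(n^{0.1})=o(n^{\theta/2})$. This proves the convergence.

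For the moments, note that $F_n\le D_n$ on $\{N(n)\ge n\}$ and $F_n\ge D_n$ on $\{N(n)\le n\}$. Both events are independent of $F_n$ and have probability at least $1/2$. Hence $\E\|F_n\|^p\le4\E\|D_n\|^p$.

(ii) By Proposition~\ref{prop:uniform} and the Arzel\`a--Ascoli argument, almost surely every sequence of times tending to infinity has a subsequence along which $D_t/\phi(t)$ converges uniformly. The limits form a compact set $\mathcal A$ of continuous functions. Let $\mathcal A_k$ and $\mathcal B_k$ be the images of $\mathcal A$ and $\sigma\mathcal K$ under evaluation at $\xi_1,\dots,\xi_k$.

By the Cauchy--Schwarz inequality, $\mathcal B_k$ is the nondegenerate ellipsoid with support function $\sigma\sqrt{Q(x)}$. Lemma~\ref{lem:LIL}, applied to all rational $x$, shows that $\mathcal A_k$ has the same support function. Strict convexity then gives $\partial\mathcal B_k\subseteq\mathcal A_k\subseteq\mathcal B_k$. We conclude with Finkelstein's device \cite{Fi}: the projection of $\partial\mathcal B_{k+1}$ is all of $\mathcal B_k$, so $\mathcal A_k=\mathcal B_k$. Since $\mathcal A$ and $\sigma\mathcal K$ are compact and the $\xi_i$ are dense, $\mathcal A=\sigma\mathcal K$.

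Finally, $F_{N(t)}-D_t=(t^\theta-N(t)^\theta)\M\to0$ almost surely, because $\theta<1/2$. As $N(t)\sim t$ and $N$ visits every integer, the result transfers to $F_n$.
\end{proof}

\section{The Gromov--Hausdorff error}\label{sec:tree}

Theorem~\ref{thm:tree} rests on two lemmas. We state them and derive the theorem before proving them.

\begin{lem}\label{lem:rigid}
Almost surely, the identity is the only isometry of $\T$.
\end{lem}

\begin{lem}\label{lem:diff}
Let $f$ be a continuous encoding function such that $\mathcal T_f$ has dense leaves and no isometry other than the identity. Let $f_n$ and $f_n'$ be encoding functions, each continuous or a step function, that converge uniformly to $f$. Suppose that $0<\eps_n\to0$ and that $(f'_n-f_n)/\eps_n$ converges uniformly to a continuous function $g$ on $\mathcal T_f$. Then
\[
\dGH(\mathcal T_{f_n},\mathcal T_{f_n'})/\eps_n\to\tfrac12\dis(g).
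\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Realize the convergence of Theorem~\ref{thm:height}(i) almost surely by Skorokhod's theorem. Apply Lemma~\ref{lem:diff} with $\eps_n=n^{-\beta/4}$, taking for $f_n$ and $f'_n$ the $n$th representatives of $\M$ and $n^{-\beta/2}C_n$. This gives the convergence in distribution. It holds jointly with that of any real variables that converge jointly with $(\M,n^{-\beta/4}F_n)$. The moments converge because $\dGH(n^{-\beta/2}T_n,\T)\le2n^{-\beta/2}\|F_n\|$.

On the original space, take $\eps_n=n^{-\beta/4}\sqrt{2\log\log n}$ and apply Lemma~\ref{lem:diff} along the convergent subsequences of Theorem~\ref{thm:height}(ii). We get
\[
\limsup_n\dGH(n^{-\beta/2}T_n,\T)/\eps_n=\frac\sigma2\sup_{g\in\mathcal K}\dis(g).
\]
If $g\in\mathcal K$ has derivative $h$, then $\nabla g(x,y)=\int_{\seg xy}h\,d\lambda$. So the supremum equals $\sqrt{\diam\T}$.
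\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
An isometry $\iota$ fixes the center of $\T$, the common midpoint of its diameters. Suppose that $\iota(x)\ne x$, and let $b$ be the last fixed point on the segment from the center to $x$. Then $\seg bx$ and $\seg b{\iota(x)}$ meet only at $b$. So the component $B$ of $\T\setminus\{b\}$ containing $x$ is disjoint from $\iota(B)$.

The open set $B$ contains four of the leaves $[\xi_i]$. Since $\T$ is binary, $B$ contains two distinct branch points $b_1,b_2$. For large $k$, these points and their images are vertices of the tree spanned by $[\xi_0],\dots,[\xi_k]$. The segments $\seg{b_1}{b_2}$ and $\seg{\iota(b_1)}{\iota(b_2)}$ are then disjoint unions of edges with the same total length. This contradicts Lemma~\ref{lem:edges}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Write $d,d_n,d'_n$ for the three pseudo-metrics. Let $u$ and $u'$ minimize $f_n$ and $f'_n$ on $[s,s']$. The difference of the two minima lies between the values of $f_n'-f_n$ at $u'$ and at $u$. Both points minimize $f$ on $[s,s']$ up to $o(1)$, so both are at $d$-distance $o(1)$ from $[s]\wedge[s']$. Hence
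\begin{equation}\label{eq:dn}
d_n'-d_n=\eps_n(\nabla g+o(1))\qquad\text{uniformly on }[0,1]^2 .
\end{equation}
The diagonal correspondence now gives the upper bound.

For the lower bound, take correspondences with distortion $\delta_n\le2\dGH(\mathcal T_{f_n},\mathcal T_{f_n'})+\eps_n^2$, and lift them to sets $\mathcal R_n\subseteq[0,1]^2$. Their images in $\mathcal T_f^2$ are correspondences whose distortion tends to zero. Any Hausdorff limit point of their closures is the graph of an isometry, and hence is the diagonal. Therefore
\begin{equation}\label{eq:near}
\sup\{d(s,u):(s,u)\in\mathcal R_n\}\to0 .
\end{equation}

Let $x,y$ be distinct leaves other than the root. Let $x',y'$ be strict ancestors of $x,y$ lying strictly above $x\wedge y$, and let $I,J$ be the closed intervals encoding the descendants of $x',y'$. Put
\[
m_n=\max_{I\times J}d_n,\qquad m'_n=\max_{I\times J}d'_n .
\]
On $I\times J$ we have $d(s,s')=f(s)+f(s')-2f(x\wedge y)$. So a pair $(s,s')$ attaining either maximum satisfies $f(s)\ge f(x)-o(1)$ and $f(s')\ge f(y)-o(1)$. Its coordinates thus stay at a positive $d$-distance from the complements of $I$ and $J$. By \eqref{eq:near}, their partners under $\mathcal R_n$ lie in $I$ and $J$ for large $n$. It follows that $|m'_n-m_n|\le\delta_n$.

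By \eqref{eq:dn}, $(m_n'-m_n)/\eps_n$ lies, up to $o(1)$, between the extreme values of $\nabla g$ on $I\times J$. As $x'\to x$ and $y'\to y$, the compact sets of descendants decrease to $\{x\}$ and $\{y\}$. Hence $\liminf\delta_n/\eps_n\ge|\nabla g(x,y)|$. Such pairs $(x,y)$ are dense, which completes the proof.
\end{proof}

\section{The Hausdorff error of the lamination}\label{sec:lam}

In this section, a chord is always one that is inserted at some time. Let $H_t=\dH(\sL_t,\fL_\infty)$, with $H_t=1$ if $\sL_t$ is empty. We first study a proxy for $H_t$ which involves only arc lengths, and then compare it with Euclidean distances.

\subsection{Survival of quadrilaterals}

For $j\in\{4,5\}$, let $\tau_j$ be the first time at which $\xi_0,\dots,\xi_{j-1}$ have no central fragment. At time $\tau_4$, a chord divides the four points into two pairs. Relabeling the points preserves $\tau_4$ and acts transitively on the possible values of (cyclic order, pairing). So this pair of data is uniformly distributed and independent of $\tau_4$.

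\begin{lem}\label{lem:tau}
We have $\PP(\tau_4>t)\sim K_0t^{-\gamma/2}$ for some $K_0\in(0,\infty)$, and $\PP(\tau_5>t)=O(t^{-1/2})$.
\end{lem}

\begin{proof}
Let $B=\ell^{-2}$ if the disk has a central child, of mass $\ell$, and let $B=0$ otherwise. By Lemma~\ref{lem:marks}, $\tau_j$ has the law of $E+B\tau_j$, the three variables being independent. It is finite since $\PP(B\ne0)=\varphi_j(0)<1$. Also $\E B^p=\varphi_j(-2p)$ for $0<p<j/2$. For $j=5$, iterating the identity and using \eqref{eq:phi} gives $\E\sqrt{\tau_5}\le\sum_{n\ge0}(9/10)^n$.

For $j=4$ we use the Kesten--Goldie theorem \cite[Theorem~4.1]{Go}. Suppose that $B,E\ge0$, that $\E B^\kappa=1$, that $\E[B^\kappa\log^+B]$ and $\E E^\kappa$ are finite, that $\log B$ is nonarithmetic given $B\neq0$, and that no constant solves the equation. The theorem then states that the solution has a tail asymptotic to a positive multiple of $t^{-\kappa}$. By \eqref{eq:phi}, the hypotheses hold with $\kappa=\gamma/2$.
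\end{proof}

\subsection{The largest gap along a path}

Call a chord \emph{separating} if it separates $\xi_0$ from $\xi_1$. Let $e$ be a separating chord that is not yet in $\sL_t$. Let $e_-$ and $e_+$ be the separating chords of $\sL_t$ nearest to $e$, on the side of $\xi_0$ and of $\xi_1$ respectively. If there is none on one side, we use the point $\xi_0$ or $\xi_1$ instead. Both $e_-$ and $e_+$ lie on the boundary of the fragment of $\V_t$ that contains $e$.

Between $e$ and $e_\pm$ there are two arcs. Denote their lengths by $p_\pm$ and $q_\pm$, where $p_-$ and $p_+$ refer to the same endpoint of $e$. The \emph{gap} of $e$ is
\[
G_t(e)=\max_{0\le u\le1}\ \min_\pm\big(up_\pm+(1-u)q_\pm\big).
\]
It satisfies
\begin{equation}\label{eq:gap}
\tfrac12\min_\pm(p_\pm+q_\pm)\le G_t(e)\le\min_\pm(p_\pm+q_\pm).
\end{equation}
Let $R_t=\sup_eG_t(e)\le1$. Both $G_t(e)$ and $R_t$ are nonincreasing in $t$. The aim of this subsection is the following estimate.

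\begin{prop}\label{prop:tail}
For all $t,z>0$,
\begin{equation}\label{eq:Rbound}
\PP(R_t>z)\le Cz^{-\nu}t^{-\gamma/2}.
\end{equation}
Moreover, there is $K_1\in(0,\infty)$ such that
\begin{equation}\label{eq:Rtail}
\lim_{y\to\infty}\limsup_{t\to\infty}\big|y^\nu\,\PP(t^\rho R_t>y)-K_1\big|=0 .
\end{equation}
\end{prop}

Suppose that $e$ lies in a fragment $v$ born by time $t$; then $v$ is a path fragment. Define $G^v_t(e)\le G_t(e)$ by replacing the four arcs with their intersections with $v$. Then
\[
\sup_{e\subset v}G^v_t(e)=\ell_vR^v_{\ell_v^2(t-b_v)} .
\]

To control the loss, call a path fragment $u$ \emph{lateral} if it was created by a nonseparating chord. Let $\zeta_u$ be a point behind that chord, as seen from $u$. For $t\ge b_u$, let $\omega_u(t)$ be the measure of the set of $s\in u\cap\mathscr C$ such that $\xi_0,\xi_1,\zeta_u,s$ have a central fragment at time $t$. By Lemmas~\ref{lem:marks} and~\ref{lem:tau}, once the splits leading to $u$ are revealed, the conditional mean of $\omega_u(t)$ is
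\begin{equation}\label{eq:omega}
\ell_u\,\PP\big(\tau_4>\ell_u^2(t-b_u)\big)\le C\ell_u^{1-\gamma}(t-b_u)^{-\gamma/2}.
\end{equation}

\begin{lem}\label{lem:lateral}
If $G^v_t(e)<G_t(e)$, then $\omega_u(t)\ge G_t(e)$ for some lateral ancestor $u$ of $v$, possibly $v$ itself.
\end{lem}

\begin{proof}
Let $u$ be the oldest ancestor of $v$ that does not contain all four arcs. The chord that created $u$ belongs to $\sL_t$ and lies strictly between $e_-$ and $e_+$, so it is not separating. As it does not cross $e$, both its endpoints lie in one of the four arcs, say on the side of $e_-$. The two arcs between $e$ and $e_+$ are then contained in $u$.

Let $F\in\V_t$ contain $e$. Apart from $e_\pm$, each chord bounding $F$ has both endpoints in a single one of the four arcs. So for $s$ in the arcs between $e$ and $e_+$, the points $\xi_0,\xi_1,\zeta_u,s$ have distinct projections on $F$. Hence $\omega_u(t)\ge p_++q_+\ge G_t(e)$.
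\end{proof}

For $x\ge z$, let $\Omega(t,z,x)$ be the event that $\omega_u(t)>z$ for some lateral $u$, born by time $t/2$, whose parent has mass larger than $x$. We use Markov's inequality, \eqref{eq:omega} and \eqref{eq:potential}. Since $\gamma<1<\nu$, they give
\begin{equation}\label{eq:bad}
\PP(\Omega(t,z,x))\le Cz^{-1}t^{-\gamma/2}\,\E\sum_{v\text{ path}}\ell_v^{1-\gamma}\one_{\{\ell_v>x\}}\le Cz^{-1}t^{-\gamma/2}x^{1-\nu}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:Rbound}]
We may assume that $t^{-\rho}\le z<1$. As $2\rho<1$, \eqref{eq:max} gives $\PP(\ell^*_{t/2}>z)=O(t^{-\gamma/2})$. Suppose that $\ell^*_{t/2}\le z<G_t(e)$, and let $v\in\V_t$ contain $e$. Then $G^v_t(e)\le\ell_v\le z$. By Lemma~\ref{lem:lateral}, some lateral $u$ satisfies $\ell_u\ge\omega_u(t)>z$, and such a $u$ was born before $t/2$. So $\Omega(t,z,z)$ occurs, and \eqref{eq:bad} completes the proof.
\end{proof}

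\paragraph{A test producing a gap.}
For lower bounds we use the following \emph{test} in a path fragment $v$. Reveal the split of $v$, and then that of its path child. We require that both chords be nonseparating, that each remove between one and two thirds of the current mass, and that the second not cut off the first. The test stops as soon as a requirement fails.

Otherwise, the remaining path fragment has four distinguished marks: the two chords and the projections of $\xi_0,\xi_1$. Reveal the splits of their central fragments until a chord $e$ divides them into pairs. The test is \emph{valid} if $e$ is separating.

By Lemma~\ref{lem:marks}, a test is valid with a fixed probability $p_0>0$. Given that it is valid, $e$ is inserted later than time $\ell_v^{-2}\tau$, where $\tau$ is a copy of $\tau_4$. Until then, the two nonseparating chords lie between $e_-$ and $e_+$, on opposite sides of $e$. Each of them cuts off a mass at least $\ell_v/9$. So by \eqref{eq:gap}, a valid test implies that
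\begin{equation}\label{eq:test}
R_t\ge\ell_v/18\qquad\text{for all }t\le\ell_v^{-2}\tau .
\end{equation}

The \emph{discrepancy} of a sample of points is the largest difference, over all arcs, between its empirical measure and Lebesgue measure. By the Dvoretzky--Kiefer--Wolfowitz inequality, the probability that it exceeds a fixed $\delta>0$ is exponentially small in the size of a uniform sample.

\begin{lem}\label{lem:psi}
The limit $\psi(z)=\lim_{t\to\infty}t^{\gamma/2}\PP(R_t>z)$ exists for all but countably many $z>0$. It is positive for $z<1/18$.
\end{lem}

\begin{proof}
Let $\overline\psi$ and $\underline\psi$ be the upper and lower limits. They are nonincreasing, and finite by \eqref{eq:Rbound}. The test in the disk itself shows that $\underline\psi(z)\ge p_0K_0$ for $z<1/18$.

Define $R^{[k]}_t$ like $R_t$, but measure arcs with the empirical measure of $\xi_2,\dots,\xi_k$. If $\eps_k$ is the discrepancy of this sample, then $|R_t-R_t^{[k]}|\le\eps_k$. A \emph{cut} is a partition of $\{\xi_0,\dots,\xi_k\}$ into two parts of size at least two. Let $\Sigma_t$ be the set of cuts induced by the chords of $\sL_t$, and let $\Sigma_\infty=\bigcup_t\Sigma_t$. Then $R^{[k]}_t$ is a function of the cyclic order, $\Sigma_t$ and $\Sigma_\infty$, and it vanishes if $\Sigma_t=\Sigma_\infty$. A fragment of degree at most three produces no new cut. So $\Sigma_t\ne\Sigma_\infty$ implies that some four of the points have a central fragment at time $t$, whence
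\begin{equation}\label{eq:cuts}
\PP(\Sigma_t\neq\Sigma_\infty)\le k^4\,\PP(\tau_4>t).
\end{equation}

We claim that $t^{\gamma/2}\PP(R^{[k]}_t>z)$ converges for every $z>0$. Let $S$ be the first time at which all degrees are at most four. By Lemma~\ref{lem:tau}, $\PP(S>t/2)=o(t^{-\gamma/2})$. Each $u\in\V_S$ of degree four produces exactly one more cut, at time $S+\ell_u^{-2}\tau_4^u$. Given $\G_S$, the $\tau^u_4$ are independent copies of $\tau_4$, independent of the cyclic order and of $\Sigma_\infty$. Therefore $t^{\gamma/2}\PP(R^{[k]}_t>z\mid\G_S)$ converges almost surely. On $\{S\le t/2\}$ it is at most $C\sum_u\ell_u^{-\gamma}$. This bound is integrable by Fatou's lemma and \eqref{eq:cuts}, because
\[
K_0\sum_u\ell_u^{-\gamma}=\lim_{t\to\infty} t^{\gamma/2}\,\PP(\Sigma_t\ne\Sigma_\infty\mid\G_S).
\]
The claim follows by dominated convergence.

Since $\eps_k$ is independent of $R_t$,
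\[
\PP(R_t>z+2\delta)\,\PP(\eps_k\le\delta)\le\PP(R^{[k]}_t>z+\delta)\le\PP(R_t>z)+\PP(\Sigma_t\ne\Sigma_\infty,\ \eps_k>\delta).
\]
Whether four given points have a central fragment is independent of the other points. For large $k$, these other points have discrepancy at least $\delta/2$ when $\eps_k>\delta$. So the last term is at most $k^4e^{-k/C(\delta)}\PP(\tau_4>t)$. Letting $t$ and then $k$ tend to infinity gives $\overline\psi(z+2\delta)\le\underline\psi(z)$. The two functions thus agree at the continuity points of $\overline\psi$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Rtail}]
Fix $y>0$ and $M>18$. Let $z=yt^{-\rho}$, so that $z^{-\nu}t^{-\gamma/2}=y^{-\nu}$. Reveal the splits of all path fragments of mass larger than $Mz$. Let $\mathcal F$ be the resulting $\sigma$-field, and let $\mathcal S$ be the set of unsplit path fragments. The sum $\sum_{\mathcal S}\ell_v^\beta=\E[Z\mid\mathcal F]/c$ is bounded in $L^2$. By \eqref{eq:max}, with probability $1-o(1)$ all the fragments of $\mathcal S$ are born before $t^{3/4}$. On this event put
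\[
P_v=\PP\big(\ell_vR^v_{\ell_v^2(t-b_v)}>z\,\big|\,\mathcal F\big),
\]
and put $P_v=0$ otherwise. By \eqref{eq:Rbound}, $P_v\le C\ell_v^\beta y^{-\nu}$.

The events defining the $P_v$ are conditionally independent, and each implies $R_t>z$. If $R_t>z$ and none of them occurs, then $\Omega(t,z,Mz)$ occurs, by Lemma~\ref{lem:lateral}. Bonferroni's inequalities and \eqref{eq:bad} give
\begin{equation}\label{eq:bonf}
-Cy^{-2\nu}-o(1)\le\PP(R_t>z)-\E\sum_{v\in\mathcal S}P_v\le CM^{1-\nu}y^{-\nu}+o(1).
\end{equation}

Apply \eqref{eq:potential} to the parents of the fragments in $\mathcal S$. It shows that the measure $\E\sum_{\mathcal S}\ell_v^\beta\delta_{\ell_v/(Mz)}$ has a density on $(0,1)$ which converges boundedly, as $z\to0$, to
\[
\varpi(u)=\alpha_1u^\beta\int_1^\infty\Big(\frac{4u}s-\frac{2u^2}{s^2}\Big)s^{-\beta-2}\,ds>0 .
\]
If $\ell_v=Mzu$ with $u$ fixed, then $\ell_v^2t\to\infty$ and
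\[
y^\nu\ell_v^{-\beta}P_v=(Mu)^{-\nu}(\ell_v^2t)^{\gamma/2}\,\PP\big(R^v_{\ell_v^2(t-b_v)}>1/(Mu)\,\big|\,\mathcal F\big).
\]
Bound $t-b_v$ between $t-t^{3/4}$ and $t$, and use the monotonicity of $R$. Lemma~\ref{lem:psi} and bounded convergence yield
\[
y^\nu\,\E\sum_{v\in\mathcal S}P_v\to K(M):=\int_0^1(Mu)^{-\nu}\,\psi\Big(\frac1{Mu}\Big)\varpi(u)\,du\in(0,\infty).
\]
The number $K(M)$ does not depend on $y$. By \eqref{eq:bonf}, as $t\to\infty$ and then $y\to\infty$, the lower and upper limits of $y^\nu\PP(t^\rho R_t>y)$ both lie in $[K(M),K(M)+CM^{1-\nu}]$. Since $M$ is arbitrary and $\nu>1$, they are equal.
\end{proof}

\subsection{From gaps to distances}

For a chord $e$ not in $\sL_t$, let $\Delta_t(e)=\max_{x\in e}\dist(x,\sL_t\cup\mathscr C)$. Every point of the circle is within $\ell^*_t$ of $\sL_t$, if the latter is nonempty. So
\begin{equation}\label{eq:HDelta}
\sup_e\Delta_t(e)\le H_t\le\sup_e\Delta_t(e)+\ell_t^* .
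\end{equation}
Let $|e|$ be the length of $e$ and put $w(e)=\pi|e|$. If $e$ subtends an arc of length $a$, then $w(e)=\sin(\pi a)$. In the next lemma, the gap may be computed with respect to any two points separated by $e$.

\begin{lem}\label{lem:geom}
\textup{(a)} We always have $\Delta_t(e)\le Cw(e)G_t(e)$.

\textup{(b)} For every $\eps>0$ there is $\eta>0$ with the following property. If $w(e)\ge\eps$ and $p_\pm,q_\pm\le\eta$, then $|\Delta_t(e)-w(e)G_t(e)|\le\eps\,w(e)G_t(e)$.
\end{lem}

\begin{proof}
The fragment $F\in\V_t$ containing $e$ is convex. So the distance from a point of $e$ to $\partial F$ is at most its distance to the line through $e_-$ or $e_+$. Also, for three points $P,P',P''$ of our circle, the distance from $P$ to the line $P'P''$ equals $\pi|P-P'|\,|P-P''|$.

(a) By \eqref{eq:gap} we may assume that $m=p_-+q_-\le2G_t(e)$. If $m\ge|e|$, every point of $e$ is within $C|e|^2\le C|e|m$ of the circle. If $m<|e|$, then $e_-$ is a proper chord, and both endpoints of $e$ are within $\pi m(|e|+m)\le2\pi m|e|$ of its line.

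(b) As $\eta\to0$, the endpoints of $e$ are at distances $(1+o(1))w(e)p_\pm$ and $(1+o(1))w(e)q_\pm$ from the line through $e_\pm$. Distances to these lines are affine along $e$, which gives the upper bound.

The part of $\partial F$ outside $e_\pm$ lies within $\eta$ of the endpoints of $e$. For small $\eta$, it is thus farther than both lines from the points of $e$ with barycentric coordinate $u\in[\sqrt\eta,1-\sqrt\eta]$. The function maximized in $G_t(e)$ is concave and nonnegative. So its maximum over this range is at least $(1-2\sqrt\eta)G_t(e)$, which gives the lower bound.
\end{proof}

\begin{lem}\label{lem:short}
For $0<\eps\le1$ and $t,z>0$,
\[
\PP\big(\Delta_t(e)>z\text{ for some }e\text{ with }w(e)\le\eps\big)\le C\eps^{\nu-1}z^{-\nu}t^{-\gamma/2}.
\]
Moreover, $\PP(H_t>z)\le Cz^{-\nu}t^{-\gamma/2}$.
\end{lem}

\begin{proof}
Suppose that $h/2<w(e)\le h$ and $\Delta_t(e)>z$. The pairs of points separated by $e$ have measure at least $h/(2\pi)$. By Lemma~\ref{lem:geom}(a), the largest gap of each such pair exceeds $z/(Ch)$. By rotation invariance, Markov's inequality and \eqref{eq:Rbound}, such a chord exists with probability at most $Ch^{\nu-1}z^{-\nu}t^{-\gamma/2}$. Summing over $h=2^{-j}\eps$ proves the first claim. The second follows from the case $\eps=1$, \eqref{eq:HDelta} and \eqref{eq:max}, since we may assume that $t^{-\rho}\le z<1$.
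\end{proof}

\subsection{The limit law and the integral test}

\begin{proof}[Proof of Theorem~\ref{thm:lam}\textup{(i)}]
Let $\eps\in(0,1/3)$. For $A\subseteq\{1,\dots,k\}$ put $w_A=\sin(\pi|A|/k)$, and let $\mathcal I=\{A:w_A\ge2\eps\}$. Define
\[
H_{r,t}=\max_{A\in\mathcal I}\ \max_{v\in\V_r(A)}w_A\,\ell_vR^v_{\ell_v^2(t-r)},
\]
where $R^v$ is computed between the two projections in $v$, and an empty maximum is zero.

\emph{Step 1: $t^\rho(H_t-H_{r,t})\to0$ in probability when $t$, $r$, $k$ and $1/\eps$ tend to infinity, in this order.}
Take $\eta\le\eps^2/\pi$ as in Lemma~\ref{lem:geom}(b). We may work on the event that $\xi_1,\dots,\xi_k$ have discrepancy at most $\eta$. A chord of type $A$ then satisfies $|w(e)-w_A|\le\eps^2$. In \eqref{eq:HDelta}, the term $\ell_t^*$ is negligible. So are the chords whose type is not in $\mathcal I$, by Lemma~\ref{lem:short}.

For each $A\in\mathcal I$ fix $i\in A$, and compute the gaps of chords of type $A$ between $\xi_0$ and $\xi_i$. If $e$ lies in $v\in\V_r$, Lemma~\ref{lem:lateral} bounds $G_t(e)-G^v_t(e)$ by the largest $\omega_u(t)$ over the finitely many lateral fragments born by time $r$. By \eqref{eq:omega}, this is $O(t^{-\gamma/2})=o(t^{-\rho})$ in probability.

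Given $\G_r$, by \eqref{eq:Rbound}, the probability that $G^v_t(e)>\delta t^{-\rho}$ in some $v$ of degree at least three is at most $C(k)\delta^{-\nu}(\ell^*_r)^\beta$. By Lemma~\ref{lem:geom}(a), these fragments are negligible as $r\to\infty$.

There remain the chords $e$ of type $A\in\mathcal I$ that lie in some $v\in\V_r(A)$. For large $k$, each of the two projections in $v$ is shared by several $\xi_j$, so it is a bounding chord of type $A$. Hence $e_\pm$ have type $A$ too. The four arcs then contain no $\xi_j$, and so have length at most $\eta$. Lemma~\ref{lem:geom}(b) gives
\begin{equation}\label{eq:compare}
(1-\eps)^2w_AG_t(e)\le\Delta_t(e)\le(1+\eps)^2w_AG_t(e).
\end{equation}
Since $t^\rho H_t$ is tight, this completes Step 1.

\emph{Step 2: the limit of $H_{r,t}$.}
Fix $y>0$. For $v\in\V_r(A)$ with $A\in\mathcal I$, let $B_v$ be the event that the term of $H_{r,t}$ indexed by $v$ exceeds $yt^{-\rho}$. These events are independent given $\HH_r$. Since $(1-2\rho)\nu=\beta$ and $\ell^*_r\to0$, \eqref{eq:Rtail} gives
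\[
\PP(B_v\mid\HH_r)=(K_1+o(1))\,y^{-\nu}w_A^\nu\,\ell_v^\beta,
\]
uniformly in $v$, as $t\to\infty$ and then $r\to\infty$. Put $K=K_1/c$. By Lemma~\ref{lem:edges},
\begin{equation}\label{eq:void}
\PP(t^\rho H_{r,t}\le y\mid\HH_r)\to\exp\Big(-Ky^{-\nu}\sum_{A\in\mathcal I}w_A^\nu\lambda_A\Big).
\end{equation}
Let $a_k(x)$ be the proportion of $[\xi_1],\dots,[\xi_k]$ that descend from $x\in\T$. The last sum equals
\[
\int_\T\sin(\pi a_k)^\nu\,\one_{\{\sin(\pi a_k)\ge2\eps\}}\,d\lambda .
\]
Descendants are encoded by intervals, so $a_k\to a$ uniformly. By \eqref{eq:fubini}, the sum tends to $\Xi$ as $k\to\infty$ and then $\eps\to0$.

\emph{Step 3: joint convergence.}
Take $L_t$ and $Y_v$ as in Section~\ref{sec:height}, completing the vector of coefficients with zeros as $k$ grows. By H\"older's inequality and \eqref{eq:Yv}, the covariance of $\exp(\mathrm i\,t^{-\theta/2}Y_v)$ and $\one_{B_v}$ given $\HH_r$ has modulus at most
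\[
2t^{-\theta/2}\,\E[Y_v^4\mid\HH_r]^{1/4}\,\PP(B_v\mid\HH_r)^{3/4}\le C\ell_v^{5\beta/4}+o(1)\qquad(t\to\infty).
\]
The sum of these bounds is $O((\ell^*_r)^{\beta/4})$ in the limit. By conditional independence of the fragments, the conditional mean of $\exp(\mathrm i\,t^{-\theta/2}L_{r,t})\one_{\{t^\rho H_{r,t}\le y\}}$ is thus asymptotically the product of the limits in \eqref{eq:cf} and \eqref{eq:void}. Using Step 1 and the continuity of the limit in $y$, we obtain
\[
\E\big[\Upsilon\exp(\mathrm i\,t^{-\theta/2}L_t)\one_{\{t^\rho H_t\le y\}}\big]\to\E\big[\Upsilon\,e^{-\sigma^2Q/2}\,e^{-K\Xi y^{-\nu}}\big]
\]
for the same variables $\Upsilon$ as in the proof of Theorem~\ref{thm:height}(i). As there, it follows that
\[
(\M,\ t^{-\theta/2}D_t,\ t^\rho H_t)\to\big(\M,\ \sigma\W,\ (K\Xi/\mathcal E)^{1/\nu}\big).
\]

\emph{Step 4: discrete time.}
With probability tending to one, both $H_n$ and $\dH(\fL_n,\fL_\infty)$ lie between $H_{n+n^{0.6}}$ and $H_{n-n^{0.6}}$. Multiplied by $n^\rho$, these two ordered bounds have the same limit law, so their difference tends to zero in probability. This gives the convergence jointly with Theorem~\ref{thm:height}(i). As noted in Section~\ref{sec:tree}, it is then also joint with Theorem~\ref{thm:tree}.

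Finally, intersecting with the independent event $\{N(n)\le n\}$ gives
\[
\PP\big(n^\rho\dH(\fL_n,\fL_\infty)>y\big)\le2\PP(n^\rho H_n>y)\le Cy^{-\nu}.
\]
The moments of order less than $\nu$ therefore converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lam}\textup{(ii)}]
For any $b>1$, the series of the statement converges if and only if $\sum_jy(b^j)^{-\nu}$ does.

Suppose that it converges. By Lemma~\ref{lem:short} and the Borel--Cantelli lemma, $H_{2^j}=o(2^{-j\rho}y(2^j))$ almost surely. For large $j$ and $2^{j+1}\le n<2^{j+2}$ we have $\dH(\fL_n,\fL_\infty)\le H_{2^j}$. So the upper limit is zero.

Suppose now that the series diverges. The first case shows that $n^\rho\dH(\fL_n,\fL_\infty)=o(\log n)$. We may therefore replace $y(t)$ by $\min(y(t),1+\log t)$. We first prove that
\begin{equation}\label{eq:io}
\limsup_{t\to\infty}t^\rho R_t/y(t^2)=\infty\qquad\text{almost surely.}
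\end{equation}

Fix $m\ge1$ and set $t(\ell)=(m\,y(\ell^{-8})/\ell)^{1/\rho}$. Since $\rho>1/4$, for small $\ell$ we have $t(\ell)\le\ell^{-4}$, and hence $t(\ell)^\rho\ell\ge m\,y(t(\ell)^2)$. Say that the test in $v$ \emph{succeeds} if it is valid and $\tau>\ell_v^2t(\ell_v)$. By Lemma~\ref{lem:tau}, this has conditional probability at least
\[
C(m)^{-1}\,\ell_v^\beta\,y(\ell_v^{-8})^{-\nu}.
\]
By \eqref{eq:test}, a success in a small fragment gives $t^\rho R_t\ge m\,y(t^2)/18$ at time $t=t(\ell_v)$.

Let $\mathcal S_0$ consist of the disk. Let $\mathcal S_{j+1}$ be the set of unsplit path fragments left after a test has been run in each fragment of $\mathcal S_j$, one after the other. Every path fragment is eventually revealed. So the martingale $c\sum_{\mathcal S_j}\ell_v^\beta$, which is a conditional expectation of $Z$, converges to $Z>0$.

A test reveals a number of splits with finite mean, so $\E|\mathcal S_j|$ grows at most exponentially. If $b$ is large enough, the fragments of $\mathcal S_j$ with $\ell_v<b^{-j}$ thus contribute $o(1)$ to the martingale, almost surely. For large $j$, the conditional probabilities of success in $\mathcal S_j$ then sum to at least a positive random multiple of $y(b^{8j})^{-\nu}$. This series diverges, and the conditional Borel--Cantelli lemma gives infinitely many successes. Only finitely many fragments have mass above any given level, and $m$ is arbitrary. So \eqref{eq:io} holds.

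Almost surely, \eqref{eq:io} holds for all the copies $R^v$, where $v\in\V_r(A)$ and $k,r$ are integers. Since $\Xi>0$, Step 2 above shows that for some $\eps$ and all large $k$ there is $A\in\mathcal I$ with $\lambda_A>0$. We take $k$ so large that \eqref{eq:compare} holds. By Lemma~\ref{lem:edges}, there is $v\in\V_r(A)$ for some integer $r$. Then \eqref{eq:HDelta} and \eqref{eq:compare} give
\[
\dH(\fL_{N(t)},\fL_\infty)\ge(1-\eps)^2w_A\ell_v\,R^v_u,\qquad u=\ell_v^2(t-r).
\]
For large $t$ we have $N(t)\ge u/2$ and $y(N(t))\le y(u^2)$. The result follows from \eqref{eq:io}.
\end{proof}

\end{document}
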